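\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\renewcommand{\O}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sw}{\mathsf w}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
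\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Overconvergence over complete intersections]{Overconvergence of Laurent $F$-crystals over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an admissible $p$-adic formal scheme whose generic fiber is a local complete intersection. We show that overconvergent Laurent $F$-crystals over $X$ are equivalent to $\Z_p$-local systems on the generic fiber if that fiber is normal, and for affine $X$ only if it is normal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fontaine's theory describes the $\Z_p$-representations of the Galois group of a $p$-adic field by \'etale $(\varphi,\Gamma)$-modules over a ring of Laurent series which need not converge anywhere. Cherbonnier--Colmez \cite{CC} proved that such a module is always defined by series converging on some annulus. Their theorem has been extended to toric towers over relative bases \cite{AB,KL}, to families \cite{BC,Porat}, and to the Kummer tower \cite{GL,GP}.

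Prisms give a formulation in which no tower is chosen. For a bounded $p$-adic formal scheme $X$, a \emph{Laurent $F$-crystal} is a vector bundle $\cM$ over $\O_{\E,\Prism}=\O_\Prism[1/\mathcal I_\Prism]^\wedge_p$ on the absolute prismatic site $X_\Prism$, with an isomorphism $\varphi^*\cM\simeq\cM$. By Bhatt--Scholze \cite[Corollary 3.8]{BS23}, these are equivalent to $\Z_p$-local systems on the generic fiber $X_\eta$, however singular it is. Du--Liu \cite{DL} introduced an overconvergent period sheaf $\O^\dagger_{\E,\Prism}$ on the site $X_{\Prism^\circ}$ of transversal prisms, and the base change functor
\[
D_X\colon \Vect(X_{\Prism^\circ},\O^\dagger_{\E,\Prism})^{\varphi=1}\to \Vect(X_\Prism,\O_{\E,\Prism})^{\varphi=1}.
\]
A Laurent $F$-crystal, or the corresponding local system, is called \emph{overconvergent} if it lies in the essential image of $D_X$.

\begin{theorem}[{\cite[Theorem 1.2]{DL}}]\label{thm:DL}
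If $K$ is a finite extension of $\Q_p$ and $X=\Spf(\O_K)$, then $D_X$ is an equivalence.
\end{theorem}

Du--Liu conjectured the same for small affine smooth formal schemes \cite[Conjecture 2.24]{DL}; the case of an imperfect residue field comes up in \cite{Mondal}. With $\Q_p$-coefficients, and over the Fargues--Fontaine curve, Ansch\"utz--Le Bras--Rodr\'iguez Camargo--Scholze \cite{ALRS} recently proved an analogous decompletion theorem for smooth partially proper rigid spaces.

In this paper we show that the right condition is not smoothness but normality. Let $K$ be any complete discretely valued field of mixed characteristic $(0,p)$. A formal $\O_K$-scheme is \emph{admissible} if it is flat and locally topologically of finite type.

\begin{theorem}[Theorem~\ref{thm:positive} and Corollary~\ref{cor:converse}]\label{thm:main}
Let $X$ be an admissible formal $\O_K$-scheme such that $X_\eta$ is a local complete intersection.
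\begin{enumerate}
\item If $X_\eta$ is reduced, then $D_X$ is fully faithful.
\item If $X_\eta$ is normal, then $D_X$ is an equivalence.
\end{enumerate}
If $X$ is affine, then the converses of both statements hold.
\end{theorem}

Nothing is assumed about the special fiber, the residue field or the prime $p$. The theorem contains Theorem~\ref{thm:DL}, the conjecture on $D_X$, and the case of an arbitrary model of a smooth rigid space. It also applies to singular spaces, such as the surfaces $xy=z^m$ and the cones over smooth projective hypersurfaces of positive dimension. For an affine admissible $X$ that is quasi-syntomic, it decides whether $D_X$ is an equivalence. For instance, the node $xy=0$ and the cusp $y^2=x^3$ carry Laurent $F$-crystals that are not overconvergent.

One might hope that normality alone suffices. It does not.

\begin{theorem}\label{thm:cubic}
Let $X=\Spf\O_K\langle x^3,x^2y,xy^2,y^3\rangle$ be the cone over the twisted cubic, which is normal and Cohen--Macaulay. There is a Laurent $F$-crystal of rank $4$ over $X$ that is not overconvergent.
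\end{theorem}

When $X_\eta$ is not a local complete intersection, we obtain necessary conditions (Theorem~\ref{thm:necessary}) but no exact criterion.

\medskip
\noindent
\textbf{Why singularities matter.} Local systems on $X_\eta$ do not change under universal homeomorphisms, whereas an overconvergent crystal sees the Zariski tangent spaces. It attaches an operator to each tangent vector, and the operators at one point commute. On a smooth space these operators play the role of the Higgs field of $p$-adic non-abelian Hodge theory, cf.\ \cite{AHLB,ALRS}. We exhibit local systems for which the operators coming from two different branches do not commute.

\medskip
\noindent
\textbf{Idea of proof.} We use no earlier overconvergence theorem. For the affine space, we evaluate on the prism whose Frobenius lift is as generic as possible; this is the standard chart of the prismatization of Drinfeld and Bhatt--Lurie \cite{Dr,BL}. On its self-product, Frobenius multiplies pole orders by $p$, so the descent matrix has poles $p$ times smaller than those of the Frobenius matrix. On the other hand, the descent matrix controls the derivatives of the Frobenius matrix. The large poles of the latter are therefore $p$-th powers, and a change of basis removes them. The successive approximation is in the spirit of \cite{Ked,KL}.

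To pass to general $X$, we show that Frobenius has a contracting effect on idempotents of generic fibers. This gives full faithfulness, and it lets us replace $X$ by a model that is a complete intersection. Smooth generic fibers are then reduced to the affine space by the normal bundle trick of Elkik \cite{El} and the finite \'etale projections of Achinger \cite[Proposition 6.6.1]{Ach}. Finally, a Hartogs principle extends overconvergence across a singular locus of codimension two.

\medskip
\noindent
\textbf{Notations and conventions.} Let $k$ be the residue field of $K$. Fix a Cohen subring $\O_0\subset\O_K$ and put $K_0=\O_0[1/p]$. Unless stated otherwise, a \emph{prism} $(A,d)$ is an oriented transversal prism: its ideal is generated by $d$, and $A/d$ is $p$-torsion free. Such prisms form a basis of $X_{\Prism^\circ}$. We write $A[y]_\delta$ for the free $\delta$-$A$-algebra on variables $y$, and $A\{y\}$ for its $(p,d)$-adic completion. A bar denotes reduction modulo $p$. Ranks of local systems and projective modules are only locally constant.

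\section{Overconvergent lattices in Laurent $F$-crystals}\label{sec:lattices}

Let $(A,d)$ be a prism, and put $A_\E=A[1/d]^\wedge_p$. Both $(d,p)$ and $(p,d)$ are regular sequences in $A$. Hence $d^mA\cap p^jA_\E=p^jd^mA$, and each $A/p^j$ is $d$-adically complete. The subgroups $d^mA+p^jA_\E$ define the \emph{weak topology}, for which $A_\E$ is separated and complete.

By \cite[Corollaries 3.7 and 3.8]{BS23}, the category of \'etale $\varphi$-modules over $A_\E$ does not change when $A$ is replaced by its perfection, and for perfect $A$ it is the category of $\Z_p$-local systems on $A/d[1/p]$. The perfection of a transversal prism is transversal, and the quotient of a perfectoid ring by its $p$-torsion is perfectoid. So on either of $X_\Prism$ and $X_{\Prism^\circ}$, a Laurent $F$-crystal is a compatible family of local systems indexed by the $p$-torsion free perfectoid rings over $X$. We identify the two categories, so that $D_X$ is defined for every bounded $X$.

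Following \cite{DL}, the sections of $\O^\dagger_{\E,\Prism}$ over $A$ are
\[
A^\dagger=\varinjlim_n A\langle p/d_n\rangle[1/d_n],\qquad d_n=\varphi(d)\cdots\varphi^n(d),
\]
where $A\langle p/f\rangle$ is the $f$-adic completion of $A[p/f]$. We describe this ring by pole orders. For $x\in A_\E$ and $j\geq0$, let $v_j(x)$ be the least $m\geq0$ with $x\in d^{-m}A+p^{j+1}A_\E$, and put $v(\bar x)=v_0(x)$. For a matrix we take the maximum over the entries. For $N\geq1$ let
\[
A^{[N]}=\{x\in A_\E\mid v_j(x)\leq Nj\text{ for all }j\geq0\}.
\]

\begin{lemma}\label{lem:rings}
\begin{enumerate}
\item $A^{[N]}$ is the ring of sums $\sum_{j\geq0}a_j(p/d^N)^j$ with $a_j\in A$. It is $d$-adically complete, and $1+(p/d^N)A^{[N]}$ consists of units.
\item $\varphi^m(d)/d^{p^m}$ is a unit of $A^{[p^m]}$, and $\varphi(d^bA^{[N]})\subset d^{pb}A^{[pN]}$ for $b\in\Z$.
\item $A^{[N]}\subset A\langle p/d^{N+1}\rangle\subset A^{[N+1]}$ and $A^\dagger=\bigcup_NA^{[N]}[1/d]$.
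\item $A^\dagger/p=A_\E/p$, the element $p$ is in the Jacobson radical of $A^\dagger$, and idempotent matrices over $A^\dagger/p$ lift to $A^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
Such sums lie in $A^{[N]}$. Conversely, any $x\in A^{[N]}$ is $a_0+(p/d^N)x'$ with $a_0\in A$ and $x'\in A^{[N]}$, and we iterate. Completeness is checked in each $d^{-Nj}A/p^{j+1}$. The rest of (1) follows from the geometric series, and (2) follows from $\varphi^m(d)\equiv d^{p^m}\bmod p$.

For (3), suppose $\sum a_j(p/d^N)^j\in d^NA^{[N]}$. Reducing modulo $p$ gives $a_0\in(p,d^N)A$. Since $p=d^N(p/d^N)$, we may remove the constant term, divide by $p/d^N$ and continue, so all $a_j$ lie in $(p,d^N)A$. Thus $A\langle p/d^N\rangle\to A^{[N]}$ is injective modulo $d^N$, hence injective. The inclusions in (3) now follow from (1). Write $d_n=d^M+pb$ with $M=p+\dots+p^n$. Then $d_n$ and $d^M$ differ by a unit in both $A\langle p/d^{M+1}\rangle$ and $A\langle p/d_{n+1}\rangle$, so the two direct systems have the same limit, cf.\ \cite[Lemma 2.23]{DL}.

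The first two claims of (4) follow from $v_{j+1}(px)=v_j(x)$ and (1). For the last one, take a lift $\tilde e$ over $A[1/d]$ and put
\begin{equation}\label{eq:idem}
e=\tilde e+(1-2\tilde e)\,s(\tilde e^2-\tilde e),\qquad s(T)=\tfrac12\bigl(1-(1+4T)^{-1/2}\bigr)\in T\Z[\![T]\!].
\end{equation}
Then $(1-2e)^2=1$, so $e$ is idempotent, and its entries lie in $A^\dagger$ by (1).
\end{proof}

\begin{definition}
A \emph{lattice} in a finite projective $A_\E$-module $M$ is a finite projective $A^\dagger$-submodule $L$ with $L\otimes_{A^\dagger}A_\E=M$.
\end{definition}

By Lemma~\ref{lem:rings}(4), lattices exist, and any two differ by an automorphism of $M$ that is the identity modulo $p$. For the same reason, a $\varphi$-stable lattice in an \'etale $\varphi$-module is again \'etale.

We call a prism $A$ \emph{root closed} if every $x\in A_\E/p$ with $x^p\in A/p$ lies in $A/p$. Equivalently, $v(x^p)\leq pm$ implies $v(x)\leq m$. This holds if $A/(p,d)$ is reduced, and also if $A/p$ is a completed polynomial or Laurent polynomial ring over a valuation ring of rank one.

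\begin{lemma}\label{lem:rootclosed}
If $A$ is root closed and $L$ is an \'etale $\varphi$-module over $A^\dagger$, then $(L\otimes A_\E)^{\varphi=1}\subset L$. Hence an \'etale $\varphi$-module over $A_\E$ has at most one $\varphi$-stable lattice.
\end{lemma}
\begin{proof}
View $L$ as a direct summand of a free module. The coordinate vector $x$ of an invariant element satisfies $\varphi(x)=\Psi x$, where $\Psi$ has entries in $d^{-c}A^{[c]}$ for some $c$. Write $x=\sum p^jx_j$ with $x_j$ over $d^{-v(\bar x_j)}A$, and let $N=c+1$. We show by induction that $v(\bar x_\ell)\leq N(\ell+1)$.

The sum $x'=\sum_{j<\ell}p^jx_j$ has entries in $d^{-N}A^{[N]}$, so $v_\ell(\varphi(x')-\Psi x')\leq pN(\ell+1)$. Therefore $v(\varphi(\bar x_\ell)-\bar\Psi\bar x_\ell)\leq pN(\ell+1)$. If $\mu=v(\bar x_\ell)$ exceeded $N(\ell+1)$, we would have $\mu+c\leq p(\mu-1)$ and so $v(\varphi(\bar x_\ell))\leq p(\mu-1)$, which is impossible. For the last assertion, apply the first to the internal Hom between two lattices.
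\end{proof}

\subsection{Successive approximation and descent of lattices}
Let $(c,b,N)$ be positive integers with $N\geq3c+2b$, and let $\ell\geq1$. A matrix over $A_\E$ is \emph{$\ell$-controlled} for $(c,b,N)$ if it can be written as
\[
x_0+\sum_{j=1}^{\ell-1}p^jx_j,\qquad x_0\text{ over }d^{-c}A^{[c]},\quad x_j\text{ over }d^{\,b-Nj}A^{[c]}.
\]
An infinite sum of this shape has entries in $d^{-c}A^{[N]}\subset A^\dagger$. If $x$ is $\ell$-controlled for $(c,b,N)$, then $x$ and $\varphi(x)$ are $\ell$-controlled for $(pc,pb,pN)$.

\begin{lemma}\label{lem:control}
If $x,y,x',y'$ are $\ell$-controlled for $(c,b,N)$ and $xy-x'y'=p^\ell z$, then $v(\bar z)\leq N\ell-2b$.
\end{lemma}
\begin{proof}
It suffices to bound $v_\ell(xy)$ term by term. We have
\begin{align*}
v_\ell(x_0y_0)&\leq2c+c\ell,\\
v_\ell(p^jx_0y_j),\ v_\ell(p^jx_jy_0)&\leq c-b+Nj+c(\ell-j)&&(1\leq j<\ell),\\
v_\ell(p^{i+j}x_iy_j)&\leq N(i+j)-2b+c(\ell-i-j)&&(i,j\geq1,\ i+j\leq\ell).
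\end{align*}
Each bound is at most $N\ell-2b$, and the other terms vanish modulo $p^{\ell+1}$.
\end{proof}

The next proposition is our Hartogs principle. Note that $A\to B$ need not be a covering.

\begin{proposition}\label{prop:hartogs}
Let $A\to B$ be a map of prisms which is injective modulo $(p,d)$, and let $M$ be a finite projective $A_\E$-module.
\begin{enumerate}
\item $A_\E\to B_\E$ is a closed embedding for the weak topologies, and $A^\dagger=A_\E\cap B^\dagger$. Every lattice $L\subset M$ equals $M\cap(L\otimes B^\dagger)$.
\item Let $q_1,q_2\colon B\to B'$ be maps of prisms that agree on $A$, and whose equalizer modulo $(p,d)$ is $A/(p,d)$. Then every lattice $L'\subset M\otimes B_\E$ with $q_1^*L'=q_2^*L'$ comes from a lattice in $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $A_\E/(d^mA+p^jA_\E)$ is a union of iterated extensions of copies of $A/(p,d)$, functorially in $A$. It therefore injects into the corresponding group for $B$, which gives (1). In the situation of (2), it is the equalizer of $q_1$ and $q_2$. In particular, if $y\in B_\E/p$ satisfies $v(q_1y-q_2y)\leq\mu$, then $v(y-z)\leq\mu$ for some $z\in A_\E/p$.

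Write $M=eA_\E^r$ with $e$ an idempotent matrix over $A^\dagger$, and $L'=h(B^\dagger)^r$ with $h=ehe\equiv e\bmod p$. By assumption $q_2(h)=q_1(h)g$, where $g=ege\equiv e\bmod p$ has entries in $B'^\dagger$. Choose $c$ such that $d^ce$ and $d^cg$ have entries in $A^{[c]}$ and $B'^{[c]}$, and put $b=2c$ and $N=7c$.

Suppose that $h=h'+p^\ell y$, where $h'=eh'e$ is $\ell$-controlled. This holds for $\ell=1$ with $h'=e$. Lemma~\ref{lem:control}, applied to $q_2(h')-q_1(h')g$, gives $v(q_1\bar y-q_2\bar y)\leq N\ell-2b$. Hence $y\equiv eze+ey'e\bmod p$, with $z$ over $A_\E$ and $y'$ over $d^{2b-N\ell}B$. The entries of $ey'e$ lie in $d^{\,b-N\ell}B^{[c]}$. Replace $h$ by $(e-p^\ell eze)h$ and $h'$ by $h'+p^\ell ey'e$. This does not change $g$, and our supposition now holds for $\ell+1$.

In the limit we obtain an automorphism $a$ of $M$ such that $ah$ has entries in $B^\dagger$ and reduces to $\bar e$. The lattice $a^{-1}(e(A^\dagger)^r)$ then induces $L'$.
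\end{proof}

Applied to coverings, the proposition says that lattices form a sheaf. So an overconvergent Laurent $F$-crystal is a Laurent $F$-crystal $\cM$ together with $\varphi$-stable lattices $\cL(A)\subset\cM(A)$ compatible with base change. We call $\cL$ an \emph{overconvergent model} of $\cM$, or of the associated local system. The functor $D_X$ forgets the lattices, so it is always faithful.

\section{Overconvergence over normal complete intersections}\label{sec:positive}

In this section we prove the following.

\begin{theorem}\label{thm:positive}
Let $X$ be an admissible formal $\O_K$-scheme such that $X_\eta$ is a local complete intersection. Then $D_X$ is fully faithful if $X_\eta$ is reduced, and is an equivalence if $X_\eta$ is normal.
\end{theorem}

Since $\O_K$ is finite over $\O_0$, we may and do assume $\O_K=\O_0$.

\subsection{The affine space}\label{sec:affine}
Let $P=\O_0\langle t_1,\dots,t_n\rangle$ and $Y=\Spf(P)$. Add lifts of a $p$-basis of $k$ to $t_1,\dots,t_n$, obtaining a family $(t_i)_{i\in\Lambda}$ with $0\notin\Lambda$. The map $\Z_p[t_i]_{i\in\Lambda}\to P$ is flat and relatively perfect modulo $p$, hence $p$-adically formally \'etale. Let $t_0=d$ be a new variable, write $t_{i,0}=t_i$, and put
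\[
\bA=\bigl(P[d][t_{i,j}\mid i\in\Lambda\cup\{0\},\ j\geq1][1/t_{0,1}]\bigr)^\wedge_{(p,d)}.
\]
By formal \'etaleness, $\bA$ has a unique $\delta$-structure with $\delta(t_{i,j})=t_{i,j+1}$. It is a prism over $Y$. A map from $\bA$ to another prism over $Y$ amounts to a generator of the prismatic ideal together with lifts of the $t_i$, $i\in\Lambda$. So $\bA$ maps to every prism over $Y$, and its self-coproduct is
\[
\bA^1=\bA\{u^{\pm1},a_i\mid i\in\Lambda\},\qquad p_2(d)=ud,\quad p_2(t_i)=t_i+da_i,
\]
with $p_1$ the inclusion. Modulo $(p,d)$ both $\bA$ and $\bA^1$ are domains, so both are root closed.

Give the dual numbers $\bA[\epsilon]$ the Frobenius lift with $\varphi(\epsilon)=0$, so that $\delta(x+y\epsilon)=\delta(x)-x^{p-1}y\epsilon$. For $i\in\Lambda\cup\{0\}$, let $\sigma_i\colon\bA^1\to\bA[\epsilon]$ be the map of $\delta$-$\bA$-algebras with $a_i\mapsto\epsilon$ and $a_{i'}\mapsto0$ for $i'\neq i$, where $a_0=u-1$. Modulo $\epsilon$ it is the codiagonal. Modulo $p$ we have
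\begin{equation}\label{eq:sigma}
\sigma_ip_1=\mathrm{id},\qquad\sigma_ip_2=\mathrm{id}+\epsilon\,d\cdot D_i,
\end{equation}
where $D_i$ is the continuous derivation of $\bA/p$ given by
\[
D_i(t_{i,j})=(-1)^j(t_{i,0}\cdots t_{i,j-1})^{p-1},\qquad D_i(t_{i',j})=0\quad(i'\neq i).
\]

\begin{lemma}\label{lem:pthpower}
Let $s\in\bA_\E/p$ satisfy $v(D_is)\leq\mu$ for all $i$. Then $v(s-z^p)\leq\mu+p$ for some $z\in\bA_\E/p$.
\end{lemma}
\begin{proof}
After multiplying $s$ by a power of $d^p$, it suffices to show that an element of $Q=\bA/(p,d^{pm})$ killed by all $D_i$ lies in the subring $Q^p$ of $p$-th powers. For $\alpha=\sum\alpha_jp^j$ with $0\leq\alpha_j<p$, put $\mathbf e_{i,\alpha}=\prod_jt_{i,j}^{\alpha_j}$. The products $\prod_i\mathbf e_{i,\alpha(i)}$ form a basis of $Q$ over $Q^p$.

Give $t_{i,j}$ weight $p^j$, and let $\alpha>0$. By the Leibniz rule, $D_i\mathbf e_{i,\alpha}$ is a sum of monomials of weight $\alpha-1$, one for each $j$ with $\alpha_j\neq0$. The least such $j$ contributes $\pm\alpha_j\mathbf e_{i,\alpha-1}$. Each of the other monomials has an exponent at least $p$, so it is a $Q^p$-multiple of some $\mathbf e_{i,\beta}$ with $\beta<\alpha-1$. Hence $\ker D_i$ is spanned by the basis elements with $\alpha(i)=0$, and the lemma follows.
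\end{proof}

\begin{proposition}\label{prop:affine}
Every Laurent $F$-crystal $\cM$ over $Y$ is overconvergent.
\end{proposition}
\begin{proof}
Write $\cM(\bA)=e\bA_\E^r$ with $e$ an idempotent matrix over $\bA^\dagger$. The Frobenius is $x\mapsto\Phi\varphi(x)$, and the descent isomorphism $p_2^*\cM(\bA)\simeq p_1^*\cM(\bA)$ is $x\mapsto gx$, where
\[
\Phi=e\Phi\varphi(e),\qquad g=p_1(e)gp_2(e),\qquad g\,p_2(\Phi)=p_1(\Phi)\varphi(g).
\]
An automorphism $h$ of $\cM(\bA)$ changes $(\Phi,g)$ into $(h^{-1}\Phi\varphi(h),\,p_1(h)^{-1}gp_2(h))$. We look for $h$ making both matrices overconvergent. Let $\bar\Psi=\varphi(\bar e)\bar\Psi\bar e$ be the matrix with $\bar\Psi\bar\Phi=\varphi(\bar e)$ and $\bar\Phi\bar\Psi=\bar e$.

\emph{Step 1: the linearized problem.} Consider pairs $(w,y)$ of matrices over $\bA_\E/p$ and $\bA^1_\E/p$ with $w=\bar ew\varphi(\bar e)$ and $y=p_1(\bar e)yp_2(\bar e)$. Put
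\[
\Delta(w,y)=y\,p_2(\bar\Phi)+\bar g\,p_2(w)-p_1(w)\varphi(\bar g)-p_1(\bar\Phi)\varphi(y).
\]
For $z=\bar ez\bar e$, the \emph{modification} of $(w,y)$ by $z$ is
\[
\bigl(w+z\bar\Phi-\bar\Phi\varphi(z),\ y+p_1(z)\bar g-\bar gp_2(z)\bigr).
\]
It has the same $\Delta$. We claim that there is a constant $c_0\geq0$, depending only on $\bar e,\bar\Phi,\bar g$, with the following property: if $v(\Delta(w,y))\leq p\mu$, then after a modification $v(w)\leq p(\mu+c_0)$ and $v(y)\leq\mu+c_0$.

We write $O(1)$ for such constants. Choose the modification so that $\omega=v(w)$ is minimal. Multiplying $\Delta$ by $p_1(\bar\Psi)$ bounds the pole of $\varphi(y)$. As $\bA^1$ is root closed, we get $p\,v(y)\leq\max(p\mu,v(y),\omega)+O(1)$, so
\begin{equation}\label{eq:ybound}
v(y)\leq\max(\mu,\omega/p)+O(1).
\end{equation}
Put $\lambda=\max(p\mu,\omega/p)$ and $s=\bar\Psi w$, so that $w=\bar\Phi s$. The matrix
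\[
p_1(\bar\Psi)\bigl(\Delta(w,y)-y\,p_2(\bar\Phi)\bigr)=\varphi(\bar g)p_2(s)-p_1(s)\varphi(\bar g)-\varphi(y)
\]
has pole order at most $\lambda+O(1)$. Apply $\sigma_i$ to it. The image of a $p$-th power has no $\epsilon$-term, and $\sigma_i(\bar g)\equiv\bar e\bmod\epsilon$. So by \eqref{eq:sigma} the coefficient of $\epsilon$ is $d\cdot\varphi(\bar e)D_is=d\cdot D_is$. Thus $v(D_is)\leq\lambda+O(1)$, uniformly in $i$.

By Lemma~\ref{lem:pthpower}, $s=\varphi(z)+s'$ with $v(s')\leq\lambda+O(1)$. Multiplying by $\varphi(\bar e)$ on both sides, we may assume $z=\bar ez\bar e$. We have $v(z)\leq\max(\omega,\lambda)/p+O(1)\leq\lambda+O(1)$. The modification by $z$ turns $w$ into $\bar\Phi s'+z\bar\Phi$, so minimality gives $\omega\leq\max(p\mu,\omega/p)+O(1)$. Hence $\omega\leq p\mu+O(1)$, and the claim follows from \eqref{eq:ybound}.

\emph{Step 2: the approximation.} Lift $\bar\Phi$ and $\bar g$ to matrices $\Phi_0=e\Phi_0\varphi(e)$ over $\bA^\dagger$ and $g_0=p_1(e)g_0p_2(e)$ over $(\bA^1)^\dagger$. Choose $c$ so that the entries of $e,\varphi(e),\Phi_0$ lie in $d^{-c}\bA^{[c]}$ and those of $g_0$ lie in $d^{-c}(\bA^1)^{[c]}$. Put $b=c_0+2c$ and $N=3c+2b$.

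Suppose that $\Phi=\Phi'+p^\ell w$ and $g=g'+p^\ell y$, where $g'=p_1(e)g'p_2(e)$ is $\ell$-controlled for $(c,b,N)$ and $\Phi'=e\Phi'\varphi(e)$ is $\ell$-controlled for $(pc,pb,pN)$. This holds for $\ell=1$. Then
\[
p_1(\Phi')\varphi(g')-g'p_2(\Phi')\equiv p^\ell\Delta(\bar w,\bar y)\pmod{p^{\ell+1}},
\]
so Lemma~\ref{lem:control} gives $v(\Delta(\bar w,\bar y))\leq p(N\ell-2b)$. For $z=eze$, the automorphism $e-p^\ell z$ modifies $(\bar w,\bar y)$ by $\bar z$. By Step 1 we may therefore assume
\[
v(\bar y)\leq N\ell-b-2c,\qquad v(\bar w)\leq p(N\ell-b-2c).
\]
Lift $\bar y$ and $\bar w$ to matrices $\tilde y$ over $d^{-v(\bar y)}\bA^1$ and $\tilde w$ over $d^{-v(\bar w)}\bA$. Then $g'+p^\ell p_1(e)\tilde yp_2(e)$ and $\Phi'+p^\ell e\tilde w\varphi(e)$ satisfy our supposition for $\ell+1$.

The product of the automorphisms converges $p$-adically, and in the limit $\Phi$ and $g$ are overconvergent. So $\cM(\bA)$ has a $\varphi$-stable lattice whose two pullbacks to $\bA^1$ agree. Its pullback to a prism $A$ over $Y$ is independent of the map $\bA\to A$, and these pullbacks form an overconvergent model.
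\end{proof}

\subsection{Frobenius and idempotents}
A \emph{geometric point} of a prism $A$ is a map of prisms $A\to W(\O_\Omega^\flat)$, where $\Omega$ is a complete algebraically closed extension of $\Q_p$. Every point of the Berkovich spectrum of the Banach ring $A_\E/p$ comes from a geometric point. So an idempotent of $A_\E$ is determined by its values at geometric points. It is also fixed by $\varphi$, since it is determined by its reduction modulo $p$.

\begin{lemma}\label{lem:idempotent}
Let $\fe\in A/d[1/p]$ be an idempotent. There is a unique idempotent $e=\fe^\flat\in A^\dagger$ with the same value as $\fe$ at every geometric point. Moreover, there are $m$ and $N$ such that every $x\in A$ with $\fe x=0$ in $A/d[1/p]$ satisfies
\begin{equation}\label{eq:deltabound}
e\,\delta^j\bigl(\varphi^m(x/d)\bigr)\in eA^{[N]}\qquad\text{for all }j\geq0.
\end{equation}
\end{lemma}
\begin{proof}
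For any $\delta$-ring, write $\sw$ for the canonical $\delta$-map to its ring of Witt vectors. If $p$ is in the Jacobson radical of a ring, a Witt vector over it is a unit as soon as its zeroth component is. So $\sw(d)=[d]+V(u)$ with $u$ a unit, and for $i\geq1$
\begin{equation}\label{eq:witt}
\sw(\varphi^i(d))=[d]^{p^i}+pF^{i-1}(u).
\end{equation}

\emph{Step 1: the poles of $\varphi^i(\fe)$.} The ring $A_i=A/\varphi^i(d)$ is $p$-torsion free. For $i\geq1$, the elements $p$ and $d^{p^i}$ differ by a unit in $A_i$ by \eqref{eq:witt}. Let $\mu_i\geq0$ be minimal with $d^{\mu_i}\varphi^i(\fe)\in A_i$, and let $a\in A$ lift this element. Since $a^p\equiv d^{(p-1)\mu_i}a\bmod\varphi^i(d)$, we have $\varphi(a)\in(p,d^{p^i},d^{(p-1)\mu_i})$. In $A_{i+1}$, the element $p$ is divisible by $d^{p^{i+1}}$, and $\varphi(d)$ is a unit multiple of $d^p$. Hence
\[
\mu_{i+1}\leq\max(p\mu_i-p^i,\ \mu_i).
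\]
It follows that $\mu_i/p^i\to0$. Fix $i\geq1$ such that $\mu=\mu_i$ satisfies $2\mu<p^i$, let $a$ be as above, and put $d'=\varphi^i(d)$, $N=p^i$ and $m=i+1$.

\emph{Step 2: the idempotent.} The element $\tilde e=a/d^\mu$ satisfies $\tilde e^2-\tilde e\in d'd^{-2\mu}A\subset dA^{[N]}$. So \eqref{eq:idem} defines an idempotent $e=\tilde e+(1-2\tilde e)s\in d^{-\mu}A^{[N]}$, with $s\in dA^{[N]}$. If $\fe$ has value $\iota\in\{0,1\}$ at a geometric point, then $d'$ divides $a-\iota d^\mu$ there. So $\bar e\equiv\iota\bmod d\O_\Omega^\flat$, and $e$ has value $\iota$.

Let $\O=eA^{[N]}\subset eA_\E$. This is a $d$-torsion free and $d$-adically complete ring, with $p\in d\O$. The identity $e\tilde e(1-2s)=e(1-s)$ shows that $a$ is a unit multiple of $d^\mu$ in $\O$.

\emph{Step 3: division in $W(\O)$.} Put $\xi=\sw(d')$ and write $\sw(a)=[a]+V(b)$. Then
\[
\sw(a)\,([a]-V(b))=[a]^2-pV(b^2).
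\]
In $W(\O)/\xi$, the element $p$ is divisible by $[d]^{p^i}$, by \eqref{eq:witt}. So the right side is a unit multiple of $[d]^{2\mu}$ there. Therefore $[d']\in(\sw(a),\xi)W(\O)$.

If $\fe x=0$, then $a\varphi^i(x)\in d'A$. So $z=\sw(\varphi^i(x))$ satisfies $[d']z=\xi y$ for some $y\in W(\O)$. Write $\xi=[d']+V(u')$ with $u'$ a unit. Then $V(u'Fy)=[d'](z-y)$. Since $d'$ is a nonzerodivisor in $\O$, we get $z-y=V(y')$ and $u'Fy=[d']^py'$ for some $y'\in W(\O)$. Applying $F$ to $[d']z=\xi y$ and cancelling $[d']^p$ gives $Fz=F(\xi)y'/u'$.

This says that $\sw(e\varphi^m(x/d))\in W(eA_\E)$ lies in the $\delta$-subring $W(\O)$. Apply $\delta^j$ and take zeroth components to obtain \eqref{eq:deltabound}.
\end{proof}

By uniqueness, $\fe\mapsto\fe^\flat$ is functorial in $A$ and respects products and orthogonal sums. Property \eqref{eq:deltabound} persists when $(m,N)$ is replaced by $(m,N+1)$ or $(m+1,pN)$, so one pair $(m,N)$ serves for any finite set of idempotents.

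\subsection{Comparison with a complete intersection model}
Let $R$ be an admissible $\O_0$-algebra. A \emph{presentation} of $R$ is a surjection
\[
R'=P[x_1,\dots,x_r]/(f_1,\dots,f_r)\to R,
\]
with $P$ as in \S\ref{sec:affine}, such that each $f_i$ is a power of $x_i$ plus terms of lower total degree, and $R[1/p]=\fe R'[1/p]$ for an idempotent $\fe\in R'[1/p]$. Then $R'$ is finite free over $P$, and $f_1,\dots,f_r$ remains a regular sequence after any base change of $P$. The next lemma combines the tricks from \cite{El} and \cite{Ach} mentioned in the introduction.

\begin{lemma}\label{lem:presentation}
Suppose $S=R[1/p]$ is a nonzero local complete intersection. Then $\Spf(R)$ is a retract of an admissible $\Spf(R_1)$ such that the retraction is smooth on generic fibers and $R_1$ has a presentation. If $S$ is regular, we can arrange that $R_1[1/p]$ is finite \'etale over $P[1/p]$.
\end{lemma}
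\begin{proof}
Choose topological generators $\tau_1,\dots,\tau_n$ of $R$ and write $S=K_0\langle\tau\rangle/J$. Let $\nu_1,\dots,\nu_q$ generate the projective module $\cN=J/J^2$, and let $\cN'=\ker(S^q\to\cN)$. Let $R_1$ be the $p$-adic completion of $R[\nu]\subset\Sym_S\cN$. Then $S_1=R_1[1/p]=S\langle\nu\rangle/(\cN')$ defines a neighborhood of the zero section in the normal bundle. It is smooth over $S$ and has pure dimension $n$, and the zero section makes $R$ a retract of $R_1$. The conormal module of $K_0\langle\tau,\nu\rangle\to S_1$ is isomorphic to $(\cN\oplus\cN')\otimes S_1$, so it is free of rank $q$.

By Noether normalization there are $z_1,\dots,z_n\in R_1$ such that $R_1/p$ is finite over $k[z]$. Any elements $t_i\in R_1$ congruent modulo $p$ to positive powers of the $z_i$ define a finite map $P\to R_1$. Let $x=(\tau,\nu)$ and $r=n+q$, and let $\mathfrak J$ be the kernel of the surjection $P[x]\to R_1$. We have added $n$ variables to the previous description of $S_1$, so $\mathfrak J/\mathfrak J^2[1/p]$ is free of rank $r$. Choose $f_1,\dots,f_r\in\mathfrak J$ mapping to a basis. Adding to $f_i$ a high power of a monic polynomial in $\mathfrak J\cap P[x_i]$ gives it the required shape without changing its class. The ideal $\mathfrak JR'[1/p]$ equals its square, so it is generated by an idempotent. This gives a presentation.

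Now let $S$ be regular. Choose a retraction $\sigma$ of $\cN\to\bigoplus S\,\mathrm d\tau_i$ and put $y_i=\tau_i+\sigma(\mathrm d\tau_i)\in\Sym_S\cN$. The $\mathrm dy_i$ form a basis of the continuous differentials of $S_1$ along the zero section. After dividing the $\nu_j$ by a large power of $p$, which shrinks the neighborhood, they form a basis everywhere. Scale the $y_i$ into $pR_1$ and take $t_i=y_i+z_i^{p^M}$. For large $M$ the forms $\mathrm dt_i=\mathrm dy_i+p^Mz_i^{p^M-1}\mathrm dz_i$ are still a basis, so $P[1/p]\to S_1$ is \'etale.
\end{proof}

For the rest of this subsection, fix a presentation of $R$ and assume that $R[1/p]$ is reduced. A \emph{base prism} is a prism $A_0$ with a map $\bA\to A_0$ such that $A_0/(p,d)$ is a domain containing $P/p$. For a base prism, consider the completed prismatic envelope
\[
A'=A'(A_0)=A_0\{x_1,\dots,x_r\}\{f_1/d,\dots,f_r/d\}.
\]
By \cite[Proposition 3.13]{BS22}, it is $(p,d)$-completely flat over $A_0$, and its formation commutes with base change in $A_0$. Maps from $A'$ to an $A_0$-prism $E$ correspond to tuples $x\in E^r$ with all $f_i(x)\in dE$. It is a prism over $R'$, and we put $e=\fe^\flat\in A'^\dagger$.

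\begin{proposition}\label{prop:comparison}
Let $A'\to E$ be a map of prisms such that $R'\to E/d$ factors through $R$; we allow $E=0$. Then there are a factorization $A'\to A\to E$ through a prism $A$ over $R$, a map from $A$ to a root closed prism $H$, an integer $m$, and a $\varphi$-equivariant ring map $\psi\colon A_\E\to eA'_\E$ such that:
\begin{enumerate}
\item the composite $A'_\E\to A_\E\xrightarrow{\psi}eA'_\E$ is $e\varphi^m$;
\item the composite $A_\E\xrightarrow{\psi}eA'_\E\to E_\E$ is the given map followed by $\varphi^m$;
\item if the image of $a\in A_\E$ in $H_\E$ lies in $H^\dagger$, then $\psi(a)\in eA'^\dagger$.
\end{enumerate}
\end{proposition}
\begin{proof}
The $d$-adic order is a valuation on $A_0/p$. It gives a geometric point $A_0\to B=W(\O_\Omega^\flat)$ that is injective modulo $(p,d)$. Let $A''$ be the completed base change of $A'$ to $B$. By flatness, $A'\to A''$ is injective modulo $(p,d)$, so Proposition~\ref{prop:hartogs}(1) applies to it.

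The map $P\to\O_\Omega$ is injective, since it is so modulo $p$. The ring $R\otimes_P\Frac(P)$ is reduced and finite over a field of characteristic $0$. Hence $R\otimes_P\Omega=\prod_s\Omega$, where $s$ runs over the finitely many $P$-algebra maps $R\to\O_\Omega$. Write $\fe=\sum_s\fe_s$ accordingly in $R'\otimes_P\Omega$. The $e_s=\fe_s^\flat\in A''^\dagger$ are orthogonal idempotents with sum $e$. Choose lifts $\beta_{s,i}\in B$ of $s(x_i)$, so that $\fe_s(x_i-\beta_{s,i})=0$ in $A''/d[1/p]$. Let
\[
H_s=B\{z_1,\dots,z_r\},\qquad H=\prod_sH_s,
\]
and define $A'\to H_s$ by $x_i\mapsto\beta_{s,i}+dz_i$. Then $H$ is a root closed prism over $R$.

Take $m,N$ as in Lemma~\ref{lem:idempotent} for all $\fe_s$. Consider the $\delta$-map $B[z]_\delta\to e_sA''_\E$ which is $e_s\varphi^m$ on $B$ and sends $z_i$ to $e_s\varphi^m((x_i-\beta_{s,i})/d)$. By \eqref{eq:deltabound} its image lies in the $d$-adically complete ring $e_sA''^{[N]}$, and it sends $p$ and $d$ to multiples of $d$. So it extends to $H_s$, and then to $H_{s,\E}$. By Lemma~\ref{lem:rings}, it sends $H_s^{[M]}$ into $e_sA''^{[N']}$ with $N'=\max(N,p^mM)$. Summing over $s$, we get a weakly continuous $\delta$-map
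\[
\tilde\psi\colon H_\E\to eA''_\E\qquad\text{with}\qquad\tilde\psi(H^\dagger)\subset A''^\dagger.
\]
Its composite with $A'_\E\to H_\E$ agrees with $e\varphi^m$ on $A_0$ and on the $x_i$, hence on the $f_i/d$, and hence everywhere by continuity.

Let $A^\circ\subset E\times H$ be the smallest $\delta$-subring which contains the image of $A'$ and contains $a$ whenever it contains $da$. Then $A^\circ/d$ embeds in $(E\times H)/d$, so it is a $p$-torsion free $R$-algebra. The $(p,d)$-adic completion $A$ of $A^\circ$ is therefore a prism over $R$, and it maps to $E$ and to $H$.

Note that $e$ maps to $1$ in $E_\E$. Consider the elements $(a_E,a_H)\in A^\circ$ for which $\tilde\psi(a_H)$ lies in $eA'_\E$ and maps to $\varphi^m(a_E)$ in $E_\E$. They form a $\delta$-subring containing the image of $A'$. This subring contains $a$ whenever it contains $da$, because $\varphi^m(d)$ is invertible in $A'_\E$. So it is all of $A^\circ$. Now $A^\circ[1/d]$ is dense in $A_\E$, and $A'_\E$ is closed in $A''_\E$. Thus $\tilde\psi$ induces a map $\psi$ satisfying (1) and (2). Property (3) follows from $A'_\E\cap A''^\dagger=A'^\dagger$.
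\end{proof}

We will use this through the following remark. Let $L$ be an \'etale $\varphi$-module over the overconvergent ring of a prism, viewed as a direct summand of a free module, with Frobenius matrix $\Phi$. If $x$ is the coordinate vector of a $\varphi$-invariant element of its $p$-adic completion, then
\begin{equation}\label{eq:iterate}
x=\Phi\,\varphi(\Phi)\cdots\varphi^{m-1}(\Phi)\,\varphi^m(x).
\end{equation}
So $x$ is overconvergent as soon as $\varphi^m(x)$ is.

\begin{corollary}\label{cor:unique}
An \'etale $\varphi$-module over $A'_\E$ killed by $1-e$ has at most one $\varphi$-stable lattice.
\end{corollary}
\begin{proof}
Let $L$ be the internal Hom between two such lattices, and let $x=ex$ be the coordinate vector of the identity map. Apply Proposition~\ref{prop:comparison} with $E=0$. By Lemma~\ref{lem:rootclosed}, $x$ becomes overconvergent over $H$. By (1) and (3), $\varphi^m(x)$ has entries in $A'^\dagger$, and \eqref{eq:iterate} gives $x\in L$.
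\end{proof}

\subsection{Extension across the singular locus}

\begin{proof}[Proof of full faithfulness in Theorem~\ref{thm:positive}]
Using internal Homs, it suffices to show that if $\cL$ is an overconvergent model of $\cM$, then every $\varphi$-invariant global section $x$ of $\cM$ lies in $\cL$. This is local on $X$ and passes to retracts. By Lemma~\ref{lem:presentation} we may assume that $X=\Spf(R)$, that $R[1/p]$ is reduced, and that $R$ has a presentation.

Let $E$ be a prism over $X$. It receives a map from $A'(\bA)$, to which we apply Proposition~\ref{prop:comparison}. View $\cL(A)$ as a direct summand of a free module. By Lemma~\ref{lem:rootclosed}, the coordinates of $x$ over $A$ become overconvergent over $H$. By (2) and (3), $\varphi^m$ of its coordinates over $E$ lie in $E^\dagger$. By \eqref{eq:iterate}, the value of $x$ on $E$ lies in $\cL(E)$.
\end{proof}

\begin{proof}[Proof of essential surjectivity in Theorem~\ref{thm:positive}]
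Let $T$ be a $\Z_p$-local system on $X_\eta$. By full faithfulness it has at most one overconvergent model on each open subset of $X$, so the existence of a model is a local question. It also passes to retracts. So we may assume that $X=\Spf(R)$ has a presentation as in Lemma~\ref{lem:presentation}.

\emph{Step 1: $X_\eta$ is smooth.} In this case $\pi\colon X_\eta\to Y_\eta$ is finite \'etale, and $T$ is a direct summand of $\pi^*\pi_*T$. The latter is overconvergent by Proposition~\ref{prop:affine}. By full faithfulness the projector onto $T$ acts on its model, and the image is a model of $T$.

\emph{Step 2: $X_\eta$ is normal and singular.} Put $X'=\Spf(R')$. Extend $T$ by zero from the open and closed subspace $X_\eta$ to $X'_\eta$, and let $\cM$ be the corresponding Laurent $F$-crystal over $X'$. For every base prism $A_0$, the module $\cM(A'(A_0))$ is killed by $1-e$, as one sees from its ranks at geometric points.

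Let $\mathfrak a\subset P$ be the preimage of the ideal of the singular locus of $R[1/p]$. By normality, $P/\mathfrak a$ is a flat $\O_0$-algebra whose generic fiber has dimension at most $n-2$. Its special fiber has the same dimension. So there are $h_1,h_2\in\mathfrak a$ forming a regular sequence in $P/p$. Put $h_3=h_1h_2$, and let $\bA_i$ be the completion of $\bA[1/h_i]$, which is a base prism. Write $A'=A'(\bA)$ and $A'_i=A'(\bA_i)$.

For $i=1,2$, apply Proposition~\ref{prop:comparison} to $A'_i$ with $E=0$. The resulting prism $A$ lies over $\Spf R\langle1/h_i\rangle$, whose generic fiber is smooth. By Step 1, $\cM(A)$ has a $\varphi$-stable lattice. We have $\psi(A^\dagger)\subset eA_i'^\dagger$, and there are isomorphisms of $\varphi$-modules
\[
\psi^*\cM(A)\simeq(\varphi^m)^*\cM(A'_i)\simeq\cM(A'_i).
\]
So $\cM(A'_i)$ has a $\varphi$-stable lattice $L_i$. By Corollary~\ref{cor:unique}, $L_1$ and $L_2$ agree over $A'_3$.

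Since $A'/(p,d)$ is flat over $P/p$, the sequence
\[
0\to A'/(p,d)\to A'_1/(p,d)\times A'_2/(p,d)\to A'_3/(p,d)
\]
is exact. Proposition~\ref{prop:hartogs}, with $B=A'_1\times A'_2$ and $B'=A'_3$, shows that $L=\cM(A')\cap(L_1\times L_2)$ is a lattice in $\cM(A')$. It is clearly $\varphi$-stable.

Every prism over $X'$ receives a map from $A'$. Two such maps differ by a substitution $d\mapsto ud$, $t_i\mapsto t_i+da_i$, $x_j\mapsto x_j+db_j$. So the self-coproduct of $A'$ is $A'(A_0)$ for the base prism $A_0=\bA^1\{b_1,\dots,b_r\}$. By Corollary~\ref{cor:unique} the two pullbacks of $L$ to it agree. Hence $L$ defines an overconvergent model of $\cM$ over $X'$, and its restriction to $X$ is a model of $T$.
\end{proof}

\section{Obstructions to overconvergence at singular points}\label{sec:negative}

In this section $X=\Spf(R)$ is any affine admissible formal $\O_K$-scheme.

\begin{theorem}\label{thm:necessary}
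\begin{enumerate}
\item If $D_X$ is full, then $X_\eta$ is generically reduced.
\item If $D_X$ is essentially surjective, then $(X_\eta)_{\mathrm{red}}$ is regular in codimension one.
\end{enumerate}
\end{theorem}

Local complete intersections are Cohen--Macaulay, so Serre's criteria give the converses in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:converse}
Suppose $X_\eta$ is a local complete intersection. It is reduced if $D_X$ is fully faithful, and normal if $D_X$ is an equivalence.
\end{corollary}

\subsection{Operators attached to tangent vectors}
Let $C$ be a completed algebraic closure of $K$, let $\Ainf=W(\O_C^\flat)$, and let $\theta\colon\Ainf\to\O_C$ be Fontaine's map. Fix compatible primitive $p^j$-th roots of unity $\zeta_j$, which trivialize $\Z_p(1)$ over $C$. Put $q=[(\zeta_j)_j]$, $\xi=(q-1)/(q^{1/p}-1)$ and $\theta_n=\theta\circ\varphi^{-n}$.

For $n\geq1$ we have $|\theta_n(\xi)|=|p|^{1/p^n}$. Let $A$ be a prism over $(\Ainf,\xi)$, and suppose $p^n>N$. By Lemma~\ref{lem:rings}(3), a ring map $A\to\O_C$ extending $\theta_n$ then extends functorially to $A^{[N]}[1/\xi]\to C$. Each statement below involves only finitely many overconvergent matrices, and is asserted for all sufficiently large $n$.

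Let $H_m=\Ainf\{a_1,\dots,a_m\}$, a root closed prism. For $\lambda\in(p^{n+1}\O_C)^m$, define $\chi_\lambda\colon H_m\to\O_C$ to be the extension of $\theta_n$ with
\[
\chi_\lambda(\varphi^n(a_i))=\lambda_i,\qquad\chi_\lambda(\varphi^j(a_i))=0\quad(j\neq n).
\]
It exists because these are the ghost components of the Witt vector $V^n\bigl([\lambda_i/p^{n+1}](p-V(1))\bigr)$. The same formula works over $\O_C\langle\lambda/p^{n+1}\rangle$, so for $h\in H_m^\dagger$ the value $\chi_\lambda(h)$ is an analytic function of $\lambda$.

Next we construct a prism over $\O_C[y_1,\dots,y_m]/(y)^2$. Inside $W(C^\flat)[y]_\delta[1/p]$, let
\[
E^\circ=W(C^\flat)[y]_\delta\ \cap\ \Ainf[1/p]\bigl[\varphi^j(y_i),\ \varphi^j(y_iy_{i'}/\xi)\bigr]_{i,i',j}.
\]
This is an intersection of two $\delta$-rings, in which $\xi$ and $p$ respectively are invertible. So $E^\circ/\xi$ is $p$-torsion free. The completion $E_m$ of $E^\circ$ is thus a prism, and $y_iy_{i'}\in\xi E_m$. Checking on both rings in the intersection, we get maps of prisms
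\[
\iota\colon E_m\to H_m,\quad y\mapsto\xi a,\qquad\qquad\gamma\colon E_m\to E_m\{a'\},\quad y\mapsto y+\xi a'.
\]
We have $\chi_\lambda(\varphi^j(\xi a_i))=0$ for all $j$. So $\chi_\lambda\circ\iota$ kills all $\varphi^j(y_i)$ and $\varphi^j(y_iy_{i'}/\xi)$, and therefore
\begin{equation}\label{eq:indep}
\chi_\lambda\circ\iota\text{ does not depend on }\lambda.
\end{equation}

Let $x\in X(\O_C)$. A \emph{tangent vector} at $x$ is an $\O_K$-derivation $\partial\colon R\to\O_C$. Tangent vectors $\partial_1,\dots,\partial_m$ make $E_m$ a prism over $X$, via $f\mapsto f(x)+\sum\partial_i(f)y_i$. Let $\cL$ be an overconvergent model of a local system $T$, and fix a basis of the stalk $T_x$. The module $\cL(E_m)$ is free, since $T$ is constant on $C[y]/(y)^2$. By Lemma~\ref{lem:rootclosed}, $\cL(H_m)=T_x\otimes H_m^\dagger$. So the image under $\iota$ of a basis of $\cL(E_m)$ is given by an invertible matrix $G$ over $H_m^\dagger$. Put
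\[
\rho(\lambda)=\chi_\lambda(G)\chi_0(G)^{-1}\in\GL(T_x\otimes C).
\]
For a single tangent vector $\partial$ we write $\rho_\partial$.

For $f\in R^\times$, let $\Kum(f)$ be the Kummer extension of $\Z_p$ by $\Z_p(1)$ on $X_\eta$. On $\widehat{\mathbb G}_m$, with coordinate $t$, the local system $\Kum(t)$ has a model by Theorem~\ref{thm:positive}. Let $\cK(f)$ be its pullback along $f$. Let $\mathsf N$ be the composite $\Kum(f)_x\to\Z_p\simeq\Z_p(1)\to\Kum(f)_x$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item $\rho_\partial$ is independent of the basis. It is compatible with morphisms of overconvergent crystals, with Tate twists, and with pullback along maps of formal schemes. It is trivial if $\partial=0$.
\item If $\partial_1,\partial_2$ are tangent vectors at $x$, then $\rho_{\partial_1}(\lambda_1)$ and $\rho_{\partial_2}(\lambda_2)$ commute.
\item If $\cL=\cK(f)$ and $f(x)=1$, then $\rho_\partial(\lambda)=1+\kappa\lambda\,\partial(f)\,\mathsf N$, where $\kappa=(\zeta_1-1)^{-1}$.
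\end{enumerate}
\end{lemma}
\begin{proof}
(1) A morphism $\alpha\colon\cL\to\cL'$ with matrix $U$ over $E_1^\dagger$ satisfies $\alpha_xG=G'\iota(U)$. By \eqref{eq:indep}, $\alpha_x\rho_\partial=\rho'_\partial\alpha_x$. Taking $\alpha=\mathrm{id}$ shows independence of the basis. Compatibility with pullback is clear. If $\partial=0$, then $\Ainf\to E_1$ is a map over $X$, and we can take $G=1$. For the same reason we can take $G=1$ for Tate twists of the unit object, which come from $\Spf(\O_K)$.

(2) Take $m=2$. Both $\gamma$ and the inclusion $E_2\subset E_2\{a'\}$ are maps over $X$. So the two images of our basis differ by a matrix $g$ over $E_2\{a'\}^\dagger$. Applying $\iota$ gives $G(a+a')=G(a)\,\iota(g)$ over $\Ainf\{a,a'\}^\dagger$. Now apply $\chi_{(\lambda,\lambda')}$. By \eqref{eq:indep}, the matrix $\chi_\lambda(G)^{-1}\chi_{\lambda+\lambda'}(G)$ is independent of $\lambda$. Hence $\rho(\lambda+\lambda')=\rho(\lambda)\rho(\lambda')$. The restrictions of $\rho$ to the two axes are $\rho_{\partial_1}$ and $\rho_{\partial_2}$, so these commute.

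(3) Multiplying $y$ and $a$ by a lift of $c\in\O_C$ shows that $\rho_{c\partial}(\lambda)=\rho_\partial(c\lambda)$. So we may assume $X=\widehat{\mathbb G}_m$, $f=t$ and $\partial(t)=1$. Let $A$ be the completion of $\Ainf[y]_\delta[1/(1+y)]$, a prism over $X$ via $t\mapsto1+y$. The module $\cL(A)$ is free, because modulo $p$ it is an extension of free modules. We compute $G$ using the image of one of its bases under $A\to E_1$.

The prism $A$ also maps to the root closed prism $A^\sharp=\Ainf\langle t^{\pm1}\rangle$ with $\varphi(t)=t^p$. Over the perfection of $A^\sharp$, the systems $(\zeta_j)$ and $(t^{1/p^j})$ trivialize $\Kum(t)$. They therefore give a $\varphi$-invariant basis of $\cL(A^\sharp)$. Let $G^\sharp$, a matrix over $(A^\sharp)^\dagger$, express our basis in this one.

For $b\in p^{n+1}\Z$, define $\delta$-maps $\alpha_b\colon H_1\to\Ainf$ by $a\mapsto(q^b-1)/\xi$ and $\beta_b\colon A^\sharp\to\Ainf$ by $t\mapsto q^b$. They agree on $A$, and $\beta_b$ specializes $(t^{1/p^j})$ to $(\zeta_j^b)$. Hence
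\[
\alpha_b(G)=(1+b\mathsf N)\,\beta_b(G^\sharp).
\]
The map $\theta_n\beta_b$ sends $t$ to $1$, so it is independent of $b$. Computing the images of the $\varphi^j(a)$ shows that $\theta_n\alpha_b=\chi_\lambda$ with $\lambda=b(\zeta_1-1)$. So the formula holds for infinitely many $\lambda$, and then for all $\lambda$ by analyticity.
\end{proof}

\subsection{Local systems that are not overconvergent}
Let $\mathcal C=\Spec\Q[z_0,z_1,z_2,z_3]$, with $z_i=x^{3-i}y^i$, be the cone over the twisted cubic. Put $w=z_0z_3=z_1z_2$. Let $\mathcal V\subset\mathcal C$ be the open subset where $1-w$ and all $1-z_i$ are invertible, and put
\[
f_1=\Bigl(\frac{1-z_0}{1-z_3}\Bigr)^{2},\quad g_1=\frac{1-w}{1-z_3},\quad f_2=\Bigl(\frac{1-z_1}{1-z_2}\Bigr)^{-6},\quad g_2=\frac{1-w}{1-z_2}.
\]
A \emph{Heisenberg local system} is a local system $T$ with a filtration $T_1\subset T_2\subset T$ and identifications $T_1=\Z_p(2)$, $T_2/T_1=\Z_p(1)^2$ and $T/T_2=\Z_p$. In Appendix~\ref{app} we construct one, denoted $\mathbb H$, on $\mathcal V$, for which the extensions $T_2$ and $T/T_1$ are given by the Kummer classes of $(f_1,f_2)$ and $(g_1,g_2)$. If functions $z_0,\dots,z_3$ on an affine admissible formal scheme are divisible by $p$ and satisfy the equations of $\mathcal C$, we write $\mathbb H(z_0,\dots,z_3)$ for the pullback of $\mathbb H$ to its generic fiber.

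\begin{lemma}\label{lem:obstruction}
Let $T$ be a Heisenberg local system on $X_\eta$. Let $\nu\colon\tilde X\to X$ be a map of affine admissible formal schemes with $\tilde X_\eta$ smooth. Suppose that $\nu^*T=\mathbb H(a,ac,ac^2,ac^3)$ as Heisenberg local systems, for functions $a,c$ on $\tilde X_\eta$. Suppose also that there are $x_1,x_2\in\tilde X(\O_C)$ with the same image $x$ in $X$, and tangent vectors $\partial_j$ at $x_j$, such that
\[
a(x_j)=0,\qquad\partial_j(a)\neq0,\qquad c(x_1)\neq c(x_2).
\]
Then $T$ is not overconvergent.
\end{lemma}
\begin{proof}
Suppose $\cL$ is a model of $T$. Since $D_{\tilde X}$ is fully faithful, the maps $\Kum(f_i)(1)\to\nu^*T$ and $\nu^*T\to\Kum(g_i)$ come from maps $\cK(f_i)(1)\to\nu^*\cL$ and $\nu^*\cL\to\cK(g_i)$. By Lemma~\ref{lem:rho}(1) and (3), the operator $\rho_{\partial_j}(\lambda)$ on $T_x\otimes C$ is therefore
\[
\begin{pmatrix}
1&\kappa\lambda\partial_jf_1&\kappa\lambda\partial_jf_2&*\\
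0&1&0&\kappa\lambda\partial_jg_1\\
0&0&1&\kappa\lambda\partial_jg_2\\
0&0&0&1
\end{pmatrix}.
\]
Both operators belong to tangent vectors of $X$ at $x$, so they commute. This means that $\sum_i\mathrm df_i\wedge\mathrm dg_i$ vanishes on the images of $\partial_1,\partial_2$ at the vertex of $\mathcal C$. At the vertex this form is $-2(\mathrm dz_0\wedge\mathrm dz_3-3\,\mathrm dz_1\wedge\mathrm dz_2)$, and $\partial_j(z_i)=\partial_j(a)c(x_j)^i$. So its value is
\[
-2\,\partial_1(a)\,\partial_2(a)\,\bigl(c(x_2)-c(x_1)\bigr)^3\neq0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Take $T=\mathbb H(pz_0,\dots,pz_3)$ and $\tilde X=\Spf\O_K\langle s,c\rangle$, with $z_i\mapsto sc^i$. Apply Lemma~\ref{lem:obstruction} with $a=ps$, the points $(s,c)=(0,0)$ and $(0,1)$, and $\partial_j=\partial/\partial s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
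Put $S=R[1/p]$. We view closed points as $C$-points, and scale $C$-valued derivations by powers of $p$ to make them integral.

(1) Suppose $S$ is not generically reduced. Choose a maximal ideal $\mathfrak m$ at which $S_{\mathrm{red}}$ is regular and $S$ is not. The embedding dimensions of these two rings differ there, so some nilpotent $a\in R$ is not in $\mathfrak m^2$. Choose a tangent vector with $\partial(a)\neq0$. Since $a$ is nilpotent, $\Kum(1+a)\simeq\Kum(1)$. But $\rho_\partial$ is nontrivial for $\cK(1+a)$ and trivial for $\cK(1)$. So the isomorphism does not come from a morphism of these models, and $D_X$ is not full.

(2) We may assume that $S$ is reduced, since this does not change the local systems and models can be pulled back. Suppose $S$ is not regular at a prime $\mathfrak p$ of height one. Let $\tilde S$ be the normalization of $S$, and let $\mathfrak r\subset\tilde S$ be the radical of the conductor. Put $S^+=S+\mathfrak r$. The finite map $\Spec S^+\to\Spec S$ is an isomorphism away from the conductor, and also on the reduced conductor loci. So it is a universal homeomorphism, and local systems on $S^+$ are the same as local systems on $S$.

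At every prime of $\tilde S$ above $\mathfrak p$, the ring $\tilde S$ is regular and $V(\mathfrak r)$ is a regular divisor unramified over $S$. Choose a closed point $x\in V(\mathfrak p)$ above which the same holds. Let $x_1,\dots,x_m$ be the $C$-points of $\tilde S$ over $x$, and let $a\in\mathfrak r$ generate $\mathfrak r$ at all of them. Choose an admissible model $R^+\supset R$ of $S^+$. Choose also an affine admissible $\tilde X$ over $\Spf(R^+)$ whose generic fiber is a smooth affinoid neighborhood of the $x_j$. Let $\nu\colon\tilde X\to X$ be the resulting map.

Suppose $m\geq2$. Choose $c\in\tilde S$ with $c(x_1)\neq c(x_2)$, and multiply $a$ by a power of $p$ so that $a,ac,ac^2,ac^3\in pR^+$. Then $\mathbb H(a,ac,ac^2,ac^3)$ is a Heisenberg local system on $X_\eta$. It is not overconvergent, by Lemma~\ref{lem:obstruction}.

Suppose $m=1$. If $\tilde S$ were unramified over $S$ at $x_1$, Nakayama's lemma would give $S=\tilde S$ at $x$, which is false. So there is a tangent vector $\partial\neq0$ at $x_1$ which kills $S$. As $V(\mathfrak r)$ is unramified over $S$, we have $\partial(a)\neq0$. Scale $a$ into $pR^+$, and view $T=\Kum(1+a)$ as a local system on $X_\eta$. If $T$ had a model $\cL$, then $\nu^*\cL=\cK(1+a)$ by full faithfulness of $D_{\tilde X}$. So $\rho_\partial$ would be nontrivial by Lemma~\ref{lem:rho}(3). It would also be trivial by Lemma~\ref{lem:rho}(1), since $\partial$ maps to zero in $X$. Hence $T$ is not overconvergent.
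\end{proof}

\appendix

\section{A Heisenberg local system on the twisted cubic cone}\label{app}
We construct the local system $\mathbb H$ used in \S\ref{sec:negative}. Let $F$ be the function field of $\mathcal C$. The starting point is a relation in $K_2(F)$, which is a special case of the relations among Dennis--Stein symbols.

Let $a,b\in F\setminus\{0,1\}$ with $ab\neq1$, and put $g=(1-ab)/(1-b)$. Then $1-g=-b(1-a)/(1-b)$. The Steinberg relations for $g$ and for $b$ give
\[
\Bigl\{-\frac{1-a}{1-b},\,g\Bigr\}=\{1-ab,\,b\}.
\]
Apply this to $(z_0,z_3)$ and $(z_1,z_2)$. Since $z_2^3=wz_3$, we get
\[
\{f_1,g_1\}+\{f_2,g_2\}=2\{1-w,z_3\}-6\{1-w,z_2\}=2\{1-w,w^{-1}\}=0.
\]
By Tate \cite[Theorem 3.1]{Tate}, the cup product of Kummer classes defines a homomorphism from $K_2(F)$ to the continuous cohomology group $H^2(G_F,\Z_p(2))$. So the sum of the cup products of the Kummer cocycles of $f_i$ and $g_i$ is the coboundary of a continuous cochain. Up to sign, this cochain is the corner entry of a block upper triangular representation of $G_F$. Its diagonal blocks are $\Z_p(2)$, $\Z_p(1)^2$ and $\Z_p$, and its adjacent blocks are the Kummer cocycles of $(f_1,f_2)$ and $(g_1,g_2)$.

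It remains to see that this representation is unramified on $\mathcal V$. The $f_i$ and $g_i$ are units on $\mathcal V$. So the inertia group at a point of codimension one acts only through the corner, by a homomorphism $\widehat\Z(1)\to\Z_p(2)$. This homomorphism is equivariant for the Galois group of the residue field. That field is finitely generated over $\Q$, so its cyclotomic character is nontrivial, and the homomorphism vanishes. By purity of the branch locus, we obtain a local system on the complement of the vertex in $\mathcal V$.

The punctured strict henselization at the vertex is the quotient by $\mu_3$ of that of the plane, which is simply connected. Its fundamental group is thus finite. It acts by unipotent matrices over $\Z_p$, hence trivially. As $\mathcal V$ is normal, the local system extends over the vertex.

\end{document}
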